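\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Isochronous bifurcations in the two-harmonic standard map:\\ arbitrary modes and higher periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two harmonics acting on the same resonance of a twist map compete to fix the number of island chains. We determine the resulting transitions analytically for the two-harmonic standard map. For period one, we classify the creation and the destruction of islands for every pair of modes and every phase shift. For winding number $p/q$ and small amplitudes, we show that the successive numbers of chains can be read from the vertices of a lattice polygon, whose edges give the type and position of each bifurcation. This requires a non-degeneracy condition. We prove it for all modes when $q$ is an odd prime, and for all odd $q$ when the modes do not exceed six. Two routes are added to the three reported for this map.
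\end{abstract}

\section{Introduction}

Area-preserving twist maps are the simplest models of resonance in non-integrable Hamiltonian systems. A perturbed rational invariant circle typically breaks into elliptic and hyperbolic periodic orbits, but the Poincar\'e--Birkhoff theorem gives only a lower bound for their number. Distinct island chains with the same winding number are called isochronous. Changes in their number occur, for example, in tokamaks with resonant magnetic perturbations \cite{leal}.

Mugnaine, Leal, Ozorio de Almeida, Viana and Caldas \cite{source} proposed the two-harmonic standard map as a model for these changes. They followed the fixed points numerically for the fifteen mode pairs $m_1<m_2\le6$ and found three routes from $m_1$ to $m_2$ islands. They left open whether the later destruction of the islands has a pattern. Subsequent papers consider further aspects of the model, including a phase shift \cite{later}. We could not consult these, and to our knowledge they are mainly numerical studies of particular pairs. Bifurcations of a two-frequency Fermi map were studied much earlier \cite{howard}. The number of zeros of a sum of two sinusoids is also known \cite{tone}, so the counting part of our Theorem~\ref{birth} is not new in itself.

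Less is known for higher periods, where a resonance first appears at a high order of perturbation theory. Ketoja and MacKay \cite{ketoja} studied periodic orbits and invariant circles numerically for the pair $(1,2)$. Levi and Zhou \cite{levi} bounded the strength of a resonance from above for trigonometric polynomial potentials. Closest to our approach, Olvera \cite{olvera} used normal forms and a convex hull to formulate conjectures on resonance amplitudes, and observed that an amplitude can collapse. To count orbits exactly, one must also show that the leading coefficients do not vanish, although they can be sums of terms of both signs.

Here we obtain exact counts and routes. Theorems~\ref{birth} and \ref{death} treat period one for all modes and answer the question about destruction. The main result, Theorems~\ref{main} and \ref{regular}, gives the complete small-amplitude bifurcation sequence at higher periods.

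Section 2 fixes the notation, Section 3 treats period one, and Section 4 treats higher periods. Section 5 contains the conclusions and the cases left open.

\section{Two-harmonic standard map}

We consider
\begin{equation}
y_{k+1}=y_k-\frac{K_1}{2\pi m_1}\sin(2\pi m_1x_k)-\frac{K_2}{2\pi m_2}\sin(2\pi m_2x_k+\varphi),\qquad x_{k+1}=x_k+y_{k+1},
\end{equation}
with integers $0<m_1<m_2$, $K_1>0$ and $K_2\ge0$. The map of \cite{source} has $\varphi=0$. Set
\[
d=\gcd(m_1,m_2),\quad m=m_1/d,\quad n=m_2/d,\quad \mu=n/m,\quad \delta=n-m.
\]
In the angle $\theta=2\pi d\,x$ the map reads
\begin{equation}\label{map}
2\theta_k-\theta_{k+1}-\theta_{k-1}=F(\theta_k),\qquad F(\theta)=\frac{K_1}{m}\sin m\theta+\frac{K_2}{n}\sin(n\theta+\varphi).
\end{equation}
We count orbits with $\theta$ modulo $2\pi$. Numbers of fixed points in the variable $x$ are $d$ times larger. An orbit is elliptic if the trace of its linearization lies in $(-2,2)$, and we count one chain for each elliptic orbit.

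The fixed points on $y=0$ are the zeros of $F$. Their trace is $2-F'$, so they are elliptic when $0<F'<4$. Write $\psi=m\theta$ and $\chi=n\theta+\varphi$. At a zero of $F$,
\begin{equation}\label{der}
\partial_{K_2}F=\frac{\sin\chi}{n},\qquad F''=-\frac{n^2-m^2}{n}K_2\sin\chi,\qquad F'''=-n^2F'+(n^2-m^2)K_1\cos\psi .
\end{equation}
The conditions $F=0$ and $F'=t$ combine into
\[
K_2e^{i\chi}=Z_t(\psi):=t-K_1\cos\psi-i\mu K_1\sin\psi .
\]
Since $m$ and $n$ are coprime, $\theta\mapsto(\psi,\chi)$ is a bijection from the circle onto the curve $n\psi-m\chi+m\varphi\equiv0$ of the torus. Hence, if $Z_t$ has no zeros, the solutions $(\theta,K_2)$ correspond one-to-one to the angles $\psi$ modulo $2\pi$ with
\begin{equation}\label{phase}
n\psi-m\arg Z_t(\psi)+m\varphi\equiv0\pmod{2\pi},\qquad K_2=|Z_t(\psi)| .
\end{equation}

\section{Isochronous bifurcations of period one}

Write $\cos\psi+i\mu\sin\psi=r(\psi)e^{i\beta(\psi)}$, with $r>0$, $\beta$ continuous and $\beta(0)=0$. Let $\Phi(\psi)=n\psi-m\beta(\psi)$.

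\begin{theorem}\label{birth}
As $K_2$ increases from zero, fixed points are created in exactly $\delta$ bifurcations and are never annihilated. Each bifurcation raises the numbers of elliptic and of hyperbolic points by one. The bifurcations are given by
\begin{equation}\label{birtheq}
\Phi(\psi)\equiv m(\pi-\varphi)\pmod{2\pi},\qquad K_2/K_1=r(\psi)\in[1,\mu].
\end{equation}
They are non-degenerate pitchforks if $\sin\psi=0$, and non-degenerate saddle-nodes otherwise.
\end{theorem}

\begin{proof}
Equation (\ref{birtheq}) is (\ref{phase}) with $t=0$. From $\beta'=\mu/r^2$ we get $\Phi'=n(1-r^{-2})$, which is positive outside $\pi\mathbb Z$. Also $\Phi(\psi+\pi)=\Phi(\psi)+\delta\pi$. There are therefore exactly $\delta$ solutions modulo $2\pi$.

If $\sin\psi\ne0$, then $\sin\chi\neq0$ and (\ref{der}) gives $F''\,\partial_{K_2}F<0$. Two zeros with opposite slopes appear as $K_2$ grows. If $\sin\psi=0$, then $\cos\chi=-\cos\psi$, and $F$ is odd about this point for all $K_2$. There $F'''\,\partial_{K_2}F'=-(n^2-m^2)K_1<0$, so one zero splits into three with alternating slopes. All other zeros are simple and persist.
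\end{proof}

Pitchforks thus require $m\varphi\in\pi\mathbb Z$. For $\varphi\in\{0,\pi\}$ they lie at $\theta=0$ or $\pi$, because $\sin m\theta=\sin n\theta=0$. There is one if $\delta$ is odd. If $\delta$ is even, there is none for $\varphi=0$ and there are two for $\varphi=\pi$.

Now take $\varphi=0$. The function $\Phi$ is odd and $\Phi(\pi/2)=\delta\pi/2$. For integers $0\le k\le\delta/2$ define $\bar\psi_k\in[0,\pi/2]$ by $\Phi(\bar\psi_k)=k\pi$. The ratios $r_k=r(\bar\psi_k)$ increase strictly with $k$. The solutions of (\ref{birtheq}) are $\pm\bar\psi_k$ when $k-m$ is even, and $\pi\pm\bar\psi_k$ when $k-n$ is even.

\subsection{Routes 1 and 3: pitchfork followed by saddle-node bifurcations}

If $\delta$ is odd, exactly one of the two parity conditions holds for each $k$. There is one pitchfork at $K_2=K_1$, followed by two simultaneous saddle-nodes at each $K_2=r_kK_1$ with $k\ge1$. This is Route 1 of \cite{source} if $\delta=1$, and Route 3 otherwise.

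\subsection{Routes 2 and 4: saddle-node bifurcations only}

If $\delta$ is even, then $m$ and $n$ are odd and only odd $k$ contribute. Each gives four simultaneous saddle-nodes, except that $k=\delta/2$ gives two. The transition is direct (Route 2) exactly when $\delta=2$ or $4$. For $\delta\ge6$ there are intermediate modes but no pitchfork. We call this Route 4. It first occurs for the pair $(1,7)$, as $1\to5\to7$.

\subsection{Destruction route of the islands}

For $K_1<4$, so that the first mode is initially stable, let
\[
\Psi(\psi)=n\psi+m\arctan\frac{\mu K_1\sin\psi}{4-K_1\cos\psi},\qquad z_*=-\frac{4}{(\mu^2-1)K_1}.
\]

\begin{theorem}\label{death}
Let $0<K_1<4$. As $K_2$ increases, fixed points cross the trace $-2$ exactly $n$ times, always from the elliptic side. Each crossing is a supercritical period doubling, which creates an elliptic orbit of period two. The crossings are given by
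\[
\Psi(\psi)\equiv-m\varphi\pmod{2\pi},\qquad K_2=|Z_4(\psi)|\ge4-K_1,
\]
and they occur in order of decreasing $|\cos\psi-z_*|$.
\end{theorem}

\begin{proof}
Use (\ref{phase}) with $t=4$. We have $\Psi(\psi+2\pi)=\Psi(\psi)+2\pi n$ and
\[
\Psi'=n\,\frac{4(4-K_1\cos\psi)+(\mu^2-1)K_1^2\sin^2\psi}{|Z_4|^2}>0,
\]
so there are $n$ solutions. Their order follows from $|Z_4|^2=\text{const}-(\mu^2-1)K_1^2(\cos\psi-z_*)^2$.

Let $\theta_*(K_2)$ be the fixed point. At a crossing $K_2\cos\chi=4-K_1\cos\psi>0$, and (\ref{der}) gives
\[
\frac{d}{dK_2}F'(\theta_*)=\cos\chi+\frac{n^2-m^2}{4n^2}K_2\sin^2\chi>0 .
\]
A nearby orbit $\eta\pm\xi$ of period two satisfies $F(\eta\pm\xi)=\pm4\xi$. The sum of these equations gives $\eta=\theta_*-F''\xi^2/(2F')+O(\xi^4)$. Their difference then gives
\[
F'(\theta_*)-4=\Gamma\xi^2+O(\xi^4),\qquad \Gamma=\tfrac18(F'')^2-\tfrac16F''',
\]
with $\Gamma$ evaluated at the crossing. By (\ref{der}), $F'''<0$, so $\Gamma>0$ and the orbit exists after the crossing. Its trace is $[2-F'(\eta+\xi)][2-F'(\eta-\xi)]-2=2-8\Gamma\xi^2+O(\xi^4)$.
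\end{proof}

\subsection{Transition routes}

The number of elliptic fixed points is $m$, plus the number of creations already passed, minus the number of doublings already passed. For $\varphi=0$ the doublings are at $\pm\psi_l$, where $\Psi(\psi_l)=2\pi l$ and $0\le l\le n/2$. One island is lost for $l=0$ and for $l=n/2$, and two for every other $l$. If $z_*\le-1$, they are lost in order of increasing $l$. If $K_1<4/(1+\mu)$, all creations precede all doublings. This proves Table~\ref{tab1}.

\begin{table}[h]
\centering
\begin{tabular}{cll}
\toprule
Route & Condition & Transitions\\
\midrule
1 & $\delta=1$ & $m\to n$\\
2 & $\delta=2,4$ & $m\to n$\\
3 & $\delta\ge3$ odd & $m\to m+1\to m+3\to\dots\to n$\\
4 & $\delta\ge6$ even & $m\to m+4\to\dots\to n$ (last step 2 if $4\nmid\delta$)\\
Destruction & all pairs & $n\to n-1\to n-3\to\dots\to0$ (last step 1 if $n$ is even)\\
\bottomrule
\end{tabular}
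\caption{Period one, for $\varphi=0$ and $K_1<\min\{4/(\mu+1),4/(\mu^2-1)\}$.}\label{tab1}
\end{table}

After multiplication by $d$, this reproduces thirteen of the fifteen sequences in \cite{source}. Their sequence $6\to5\to3\to2\to0$ for the pair $(1,6)$ occurs at larger $K_1$. For instance, $K_1=1/4$ gives $z_*=-16/35$, $\psi_1<\pi/3$ and $\pi/2<\psi_2<\pi$, so the order is $l=0,1,3,2$. Their sequence for $(2,4)$ contains the value 3, which is impossible since $d=2$. It should read $2\to4\to2\to0$.

\section{Isochronous bifurcations of higher period}

From now on $\varphi=0$. We study orbits of (\ref{map}) with $\theta_{k+q}=\theta_k+2\pi p$, where $q\ge2$ and $\gcd(p,q)=1$.

\subsection{The resonance polygon}

For $v=(a,b)$ put $j(v)=(am+bn)/q$ and $K^v=K_1^{|a|}K_2^{|b|}$, and define
\[
\Lambda=\{v\in\mathbb Z^2: j(v)\in\mathbb Z\},\qquad \Lambda^+=\{v\in\Lambda:j(v)>0\}.
\]
The lattice $\Lambda$ has index $q$. The function $j$ maps it onto $\mathbb Z$, with kernel generated by $e_0=(n,-m)$. We call $v$ \emph{mixed} if $ab<0$.

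Place each $v\in\Lambda^+$ at the point $(|a|,|b|)$. The \emph{resonance polygon} is the convex hull of the quadrants $(|a|,|b|)+\mathbb R_{\ge0}^2$, and by an edge we mean a bounded edge. Apart from the omission of the vectors with $j=0$, this is the construction behind Minkowski's diagonal continued fraction \cite{minkowski}.

Each vertex carries only one vector. Indeed, if $(a,\pm b)\in\Lambda$ with $ab\ne0$, then $(|a|,|b|)$ is the midpoint of $(2|a|,0)$ and $(0,2|b|)$, which are both in $\Lambda^+$. Consequently a vertex $v=(a,b)$ is minimal:
\begin{equation}\label{min}
\text{no other }(a',b')\in\Lambda^+\text{ has }|a'|\le|a|\text{ and }|b'|\le|b|.
\end{equation}
Number the vertices $v_i=(a_i,b_i)$, $0\le i\le s$, by increasing $|b_i|$, and put $j_i=j(v_i)$. The end vertices lie on the axes, with $j_0=m/\gcd(m,q)$ and $j_s=n/\gcd(n,q)$. Let
\[
A_i=|a_{i-1}|-|a_i|,\qquad B_i=|b_i|-|b_{i-1}|,\qquad \tau_i=K^{v_i}/K^{v_{i-1}}=K_2^{B_i}/K_1^{A_i}.
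\]
By convexity, the ratios $A_i/B_i>0$ decrease strictly.

Associate with $v$ a set of $N=|a|+|b|$ labelled nodes with charges $\nu_1,\dots,\nu_N$. Of these, $|a|$ equal $m\,\mathrm{sgn}\,a$ and $|b|$ equal $n\,\mathrm{sgn}\,b$. Call $v\in\Lambda^+$ \emph{indecomposable} if no proper non-empty set of nodes has total charge divisible by $q$. Vertices are indecomposable by (\ref{min}), and unmixed vectors with $j=1$ clearly are too. For indecomposable $v$ define
\begin{equation}\label{tree}
T_v=\sum_{\text{trees}}\ \prod_{l=1}^N\nu_l^{\deg l-1}\prod_{\text{lines }e}\frac1{D(\nu_e)},\qquad
c_v=\frac{2q\,j(v)\,T_v}{2^N|a|!\,|b|!\,\nu_1\cdots\nu_N},\qquad D(\nu)=4\sin^2\frac{\pi p\nu}{q}.
\end{equation}
The sum runs over all trees on the $N$ nodes, and $\nu_e$ is the total charge on one side of the line $e$. Both sides give the same value of $D$. If $v$ is unmixed, then $c_v>0$. We write $c_i=c_{v_i}$.

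The resonance is \emph{regular} if
\begin{itemize}
\item[(R1)] $c_i\neq0$ at every vertex, and
\item[(R2)] every edge carries either just two vectors, or only unmixed vectors with $j=1$.
\end{itemize}

\begin{theorem}\label{main}
For a regular resonance there are $\varepsilon,C>0$ such that the following holds for all sufficiently small $K_1>0$. As $K_2$ increases from $0$ to $\varepsilon$, all bifurcations of the $(p,q)$ orbits lie in the $s$ disjoint bands $C^{-1}\le\tau_i\le C$, where $K_2\asymp K_1^{A_i/B_i}$. In the complementary intervals the number of chains is successively $j_0,j_1,\dots,j_s$. In band $i$:
\begin{itemize}
\item[(a)] If $j_{i-1}\ne j_i$, these numbers are coprime, and the number of chains changes monotonically through exactly $|j_i-j_{i-1}|$ bifurcations. Their types, and their positions $\tau_i$ in the limit $K_1\to0$, are those given by Theorem~\ref{birth} for the function
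\begin{equation}\label{limit}
c_{i-1}\sin(j_{i-1}X)+c_i\tau_i\sin(j_iX).
\end{equation}
\item[(b)] If $j_{i-1}=j_i$, both equal $1$. If $c_{i-1}c_i>0$, there is no bifurcation. If $c_{i-1}c_i<0$, there are exactly two pitchforks, both at $\tau_i=|c_{i-1}/c_i|+o(1)$. They give $1\to2\to1$, and the two original orbits exchange their stability.
\end{itemize}
\end{theorem}

\begin{theorem}\label{regular}
The resonance is regular, for every $p$, in each of the following cases:
\begin{itemize}
\item[(i)] $q$ is an odd prime and $(m,n)$ is arbitrary;
\item[(ii)] $q$ is odd and $n\le6$;
\item[(iii)] $q$ is odd and $(m,n)$ lies outside a finite set depending on $q$;
\item[(iv)] $n\le4$ and $q$ lies outside a finite set.
\end{itemize}
\end{theorem}

Theorem~\ref{main} is proved in Sections 4.2--4.4, and Theorem~\ref{regular} in Section 4.5.

\subsection{Reduction to one angle}

Write $\theta_k=\alpha_k+\xi_k$, where $\alpha_k=\alpha+2\pi kp/q$ and $\xi$ is $q$-periodic with zero mean. Let $(L\xi)_k=2\xi_k-\xi_{k+1}-\xi_{k-1}$, and let $\Pi$ subtract the mean. Equation (\ref{map}) is equivalent to
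\begin{equation}\label{LS}
\xi=L^{-1}\Pi F(\theta),\qquad R:=\frac1q\sum_{k=1}^{q}F(\theta_k)=0 .
\end{equation}
For $K_1+K_2<4\sin^2(\pi/q)$ the first equation is a contraction on the whole space of zero-mean sequences. It has a unique solution $\xi(\alpha)$, which is analytic. Shifting the index, or adding $2\pi$ to all angles, changes $\alpha$ by $2\pi p/q$ or $2\pi$. So the $(p,q)$ orbits correspond one-to-one to the zeros of $R$ in the angle $X=q\alpha$ modulo $2\pi$.

The trace of an orbit equals $2+\det H$, where $H=L-\mathrm{diag}\,F'(\theta_k)$ \cite{mackay}. Differentiating $L\xi-F(\theta)=-R\mathbf 1$ gives $H(\mathbf1+\partial_\alpha\xi)=-(\partial_\alpha R)\mathbf1$. Hence $\det H=-(\partial_\alpha R)\det H_0$, where $H_0$ is the restriction of $\Pi H$ to zero-mean sequences. This restriction is positive definite. For small amplitudes, an orbit is therefore elliptic if $\partial_\alpha R>0$ and hyperbolic if $\partial_\alpha R<0$.

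The function $R$ is a convergent power series in the four quantities $K_1e^{\pm im\alpha}$ and $K_2e^{\pm in\alpha}$. Only monomials whose total charge is divisible by $q$ survive the mean. The symmetry $\theta_k\mapsto-\theta_{-k}$ reverses all charges and the sign of $R$. Thus
\begin{equation}\label{series}
R=\sum_{v\in\Lambda^+}K^v\,C_v(K_1^2,K_2^2)\sin\big(j(v)X\big),
\end{equation}
with absolute convergence for $X$ in a complex strip.

For indecomposable $v$ we have $C_v(0,0)=c_v$, by the usual tree expansion \cite{trees}. Indeed, $u=i\xi$ satisfies
\[
u=L^{-1}\Pi\sum_{\nu=\pm m,\pm n}f_\nu e^{i\nu\alpha_k}e^{\nu u},\qquad f_{\pm m}=\pm\frac{K_1}{2m},\quad f_{\pm n}=\pm\frac{K_2}{2n},
\]
and $iR$ is the mean of the sum. The operator $L^{-1}\Pi$ divides $e^{i\nu\alpha_k}$ by $D(\nu)$ when $q\nmid\nu$. Iteration produces rooted labelled trees, with an overall factor $1/(|a|!|b|!)$. A node with $g$ children contributes $f_\nu\nu^g$, and a line contributes $1/D(\nu_e)$. Summing over the choice of root gives the factor $\sum\nu_l=q\,j(v)$, and pairing $v$ with $-v$ gives the factor 2 in (\ref{tree}).

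\subsection{Transitions along the edges}

Take $C$ large and $\varepsilon$ small, and then $K_1<\varepsilon$ so small that the bands are disjoint and lie in $0<K_2<\varepsilon$. They are met in the order $1,\dots,s$. In the complementary interval number $i$, with $0\le i\le s$, we have $K^{v_k}\le K^{v_i}/C$ for all $k\ne i$.

Every other integer point of the polygon is a convex combination of vertices plus a non-negative vector. Its monomial is therefore at most $(C^{-\eta}+\varepsilon^\eta)K^{v_i}$ for some $\eta>0$. Moreover, each of these monomials is a multiple of one in a fixed finite subfamily. By (\ref{series}), $R/K^{v_i}$ is then as close as we wish, in the $C^1$ norm, to $c_i\sin(j_iX)$. This gives exactly $j_i$ elliptic and $j_i$ hyperbolic orbits.

For a given edge, choose the norm $\|(a,b)\|=\lambda_1|a|+\lambda_2|b|$ that equals $1$ on the edge. It exceeds $1$ on the rest of $\Lambda^+$. Suppose that the edge carries only two vectors $v,v'$. Any non-zero lattice point of the triangle $0vv'$ has $j>0$ and norm at most $1$, so it is $v$ or $v'$. Thus $v,v'$ is a basis of $\Lambda$, and $j(v),j(v')$ are coprime. Together with (R2), this proves the arithmetic assertions in (a) and (b).

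In band $i$ set $\tau=\tau_i$, $K_1=h^{B_i}$ and $K_2=h^{A_i}\tau^{1/B_i}$. Then $R/K^{v_{i-1}}$ is analytic in $(X,\tau,h)$ near $h=0$, where only the vectors on the edge contribute.

In case (a) the limit is (\ref{limit}). Up to a non-zero factor, it is a function $F$ with coprime modes, with $\varphi\in\{0,\pi\}$, and with amplitude ratio proportional to $\tau$ or $1/\tau$. For large $C$ all its bifurcations lie inside the band. Its saddle-nodes are non-degenerate and persist for small $h$. Its pitchforks are non-degenerate and lie at $X=0$ or $\pi$, about which $R$ is odd, so they persist too. All other zeros are simple. This proves (a). Bifurcations that are simultaneous in the limit may separate slightly.

In case (b) with $c_{i-1}c_i>0$, all coefficients on the edge have the same sign. The limit is a non-vanishing multiple of $\sin X$, and there is no bifurcation.

\subsection{Route 5: exchange of stability}

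It remains to treat $j(v)=j(v')=1$ with $c_vc_{v'}<0$, where $v=v_{i-1}=(a,b)$ and $v'=v_i=(a',b')$. By (R2) these are the only vectors on the edge. The first harmonic of $R$ now changes sign, so we need the largest of the higher harmonics.

Let $w=v+v'=(w_1,w_2)$. Since $v,v'$ is a basis, $v-v'=\pm e_0$. The numbers $a^2-a'^2=\pm nw_1$ and $b^2-b'^2=\mp mw_2$ have opposite signs, so $w_1w_2>0$. As $j(w)=2$, both components are positive. One of $v,v'$ has a negative coefficient and is therefore mixed. Hence $\sigma=\|w\|$ satisfies $1<\sigma<2$. A decomposition of $w$ would force $\sigma\ge2$, so $w$ is indecomposable and $c_w>0$.

Every other vector $kv+lv'$ with $j=k+l\ge2$ is longer than $w$. To see this, suppose that $k\ge l$. If $l\le0$, the norm is at least $k-|l|\ge2$. If $l\ge1$ and $k\ge2$, it is at least $k\sigma-(k-l)>\sigma$.

Put $z=\cos X$. Each $\sin(jX)/\sin X$ is a Chebyshev polynomial in $z$, so (\ref{series}) gives
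\[
\frac{R}{K^v\sin X}=\rho(\tau,h)+\frac{K^w}{K^v}\,\big[2c_wz+O(h)\big],\qquad \rho=c_v+c_{v'}\tau+O(h).
\]
The estimates include first derivatives in $\tau$ and $z\in[-1,1]$, and $K^w/K^v=O(h)$. The right side has non-zero derivatives in both $z$ and $\tau$, and has opposite signs at the two ends of the band. A single simple zero therefore crosses $[-1,1]$ with non-zero speed.

In terms of $X$, two orbits leave one of the points $0,\pi$ in a pitchfork and reach the other in a second pitchfork. The sign of $\partial_XR$ changes at both points. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Regularity of the resonances}

\begin{lemma}\label{edges}
Condition (R2) holds for every odd $q$. For fixed $(m,n)$ it fails for at most finitely many $q$.
\end{lemma}

\begin{proof}
Suppose that an edge carries at least three vectors, and use its norm.

First let $\|e_0\|<1$. If a vector $v$ on the edge had $j(v)\ge2$, the lattice point of the line $j=1$ nearest to $v/j(v)$ would have norm at most $\frac12+\frac12\|e_0\|<1$. So all vectors on the edge have $j=1$. Three collinear points of the unit rhombus lie on one side. This side is parallel to $e_0$, so it lies in the first quadrant, as (R2) requires.

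Now let $\|e_0\|\ge1$, so that all non-zero vectors of $\Lambda$ have norm at least $1$. At least six have norm $1$, so one side of the rhombus contains two consecutive lattice points $v,v'$. They form a basis. Their difference $e=(a,b)$ is parallel to the side, so $\lambda_1|a|=\lambda_2|b|=\|e\|/2$. It follows that
\[
q=|\det(v,e)|=2|ab|/\|e\|.
\]
Suppose that $\|e\|>1$. The linear form equal to $1$ on this side is integer on $\Lambda$, so it takes only the values $0,\pm1$ on unit lattice vectors. The value $0$ gives multiples of $e$, which are too long. Each value $\pm1$ gives at most two points, since a side has length $2$. This leaves at most four unit vectors, a contradiction.

Hence $q=2|ab|$ is even, and $am+bn=2kab$ for an integer $k$. If $k=0$, then $e=\pm e_0$. Otherwise $(2ka-n)(2kb-m)=mn$, which bounds $a$ and $b$.
\end{proof}

At a mixed vertex the terms of $T_v$ can have both signs. We exclude cancellation by reducing modulo a prime, a device familiar from Gleason's argument in one-dimensional dynamics \cite{orsay}. We first need an identity that comes from energy conservation for the pendulum.

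\begin{lemma}\label{pendulum}
Let $\nu_1+\dots+\nu_N=0$, with $N\ge2$ and no proper non-empty subsum equal to zero. Then
\[
S:=\sum_{\rm trees}\ \prod_l\nu_l^{\deg l}\prod_e\nu_e^{-2}=(-1)^{N-1}(2N-3)!!\,.
\]
\end{lemma}

\begin{proof}
Take commuting symbols $\epsilon_l$ with $\epsilon_l^2=0$, and the derivation $\partial\epsilon_l=\nu_l\epsilon_l$. It annihilates $1$ and $\Omega=\epsilon_1\cdots\epsilon_N$, and multiplies every other monomial by a non-zero number. Put $E_l=\epsilon_le^{\nu_lu}$, where $u$ has no constant term and solves $\partial^2u=\sum\nu_lE_l$ modulo $\Omega$. Solving degree by degree generates trees, and the coefficient of $\Omega$ in $E_1$ is $S$.

Let $P=1+\partial u$. Then $\partial E_l=\nu_lPE_l$, so $\partial(P^2-2\sum E_l)=0$ modulo $\Omega$. Hence $P^2=1+2\sum E_l$ modulo $\Omega$. Since $E_1\Omega=0$,
\[
E_1=PE_1\Big(1+2\sum_lE_l\Big)^{-1/2}.
\]
Expand the right side using $E_l^2=0$. Each term is a multiple of $PE_I$, where $E_I=\prod_{l\in I}E_l$ and $1\in I$. For a proper subset $I$, the term $PE_I=\partial E_I/\sum_{l\in I}\nu_l$ has no component along $\Omega$. The full set gives $2^{N-1}(N-1)!\binom{-1/2}{N-1}\Omega$, which is the stated value.
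\end{proof}

\begin{lemma}\label{nonzero}
A mixed vertex $v=(a,b)$ has $T_v\ne0$ in each of these cases: (1) $|a|=1$, or $|b|=1$ and $m>1$; (2) $q$ and $j(v)$ are odd; (3) $q$ is an odd prime.
\end{lemma}

\begin{proof}
For $N=2$ there is only one tree, so let $N\ge3$. Let $\zeta=e^{2\pi ip/q}$. When $q\nmid\nu$, the number $D(\nu)=(1-\zeta^\nu)(1-\zeta^{-\nu})$ divides $q^2$ in $\mathbb Z[\zeta]$. It is therefore invertible modulo every prime ideal that does not contain $q$.

(1) Let $|a|=1$ and let $\ell$ be a prime factor of $n$. It does not divide $m$, and it does not divide $q$ because $q\mid am+bn$. Reduce modulo a prime ideal above $\ell$. A tree contributes only if all nodes of charge $\pm n$ are leaves. This leaves a single star, whose weight is invertible. For $|b|=1$, use a prime factor of $m$.

(2) Reduce modulo a prime ideal above $2$. Arrange the nodes in pairs of equal charge, leaving at most one node of each kind unpaired. The transpositions of the pairs generate a 2-group that preserves the weights, so only trees fixed by this group contribute.

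In a fixed tree, two paired nodes have the same neighbours outside the pair. Since the tree is connected and has no cycles, both are leaves. The total charge $q\,j(v)$ is odd, so exactly one unpaired node has odd charge. An unpaired node of even charge must be a leaf for the weight to be non-zero. Again a single star remains, with invertible weight.

(3) We first bound $N$. The only non-zero vectors of $\Lambda$ in the box $[-|a|,|a|]\times[-|b|,|b|]$ are $\pm v$. For $j\neq0$ this is (\ref{min}). If the box contained $e_0$, one of $v\pm e_0$ would violate (\ref{min}), because $v$ is mixed. So the integer points of $[0,|a|]\times[0,|b|]$ are distinct modulo $\Lambda$, except for one pair of corners. Hence
\[
q\ge(|a|+1)(|b|+1)-1\ge2N-1 .
\]
Now reduce modulo $1-\zeta$, with residue field $\mathbb F_q$. We have
\[
D(\nu)/D(1)=\zeta^{1-\nu}\Big(\frac{1-\zeta^\nu}{1-\zeta}\Big)^2\equiv\nu^2 .
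\]
Replacing $\nu_1$ by $\nu_1-q\,j(v)$ changes nothing modulo $q$ and makes the total charge zero. All proper non-empty subsums are prime to $q$, since $v$ is indecomposable. Lemma~\ref{pendulum} gives
\[
D(1)^{N-1}\nu_1\cdots\nu_N\,T_v\equiv(-1)^{N-1}(2N-3)!!\pmod{1-\zeta}.
\]
The right side is non-zero because $2N-3<q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
By Lemma~\ref{edges} and the positivity of the unmixed coefficients, only (R1) at mixed vertices remains. Case (i) is Lemma~\ref{nonzero}(3).

(ii) By Lemma~\ref{nonzero}(2) we may assume $j(v)\ge2$. Let $a<0<b$, and choose $(a',b')\in\Lambda$ with $j=1$ and $|a'|\le n/2$. If $|a'|\le|a|$, then $n|b'|\le q+m|a'|<q\,j(v)+m|a|=nb$, contrary to (\ref{min}). So $|a|<|a'|\le n/2$, and $|a|=1$ unless $n=6$, $|a'|=3$ and $|a|=2$. In that case $3$ divides $q=a'm+6b'$ but not $am+6b$, which is impossible. If $b<0<a$, the same argument gives $|b|<|b'|\le m/2$, so $|b|=1$ and $m>1$. Lemma~\ref{nonzero}(1) applies in both cases.

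(iii) Fix $q$ and the residues of $p,m,n$ modulo $q$. Vertices have $|a|+|b|\le q$, so there are finitely many candidates $v$. For each, $T_v$ is a fixed homogeneous polynomial in the two charge values, with non-negative coefficients that are not all zero. It vanishes for only finitely many ratios $n/m$.

(iv) Let $q\ge mn$. If $a<0<b$, then $b>m$, and (\ref{min}) applied to $v+e_0$ gives $|a|<n/2$. If $b<0<a$, then likewise $|b|<m/2$. For $n\le4$, Lemma~\ref{nonzero}(1) applies.
\end{proof}

\subsection{Transition routes}

One consequence of (\ref{series}) needs no regularity at all.

\begin{corollary}\label{single}
Suppose that $q=am+bn$ with integers $a,b\ge0$, which holds for every $q\ge(m-1)(n-1)$. Let $K_1=h^m$ and $K_2=\kappa h^n$ with $\kappa>0$ fixed. For small $h>0$ there is exactly one chain.
\end{corollary}

\begin{proof}
On $\Lambda^+$ we have $m|a|+n|b|\ge q$, with equality exactly for the unmixed vectors with $j=1$. Their coefficients are positive, so $R/h^q$ tends in $C^1$ to a positive multiple of $\sin X$.
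\end{proof}

For $m>1$ and large $q$ prime to $mn$, the second mode therefore lowers the number of chains from $m$ to $1$ before raising it to $n$.

Table~\ref{tab2} lists some examples. For $(1,2)$ and even $q$, regularity is immediate, since the only edge consists of unmixed vectors with $j=1$. For $(1,3)$ and $q=5$, formula (\ref{tree}) gives
\[
T_{(-1,2)}=\frac{1}{D(3)}\Big(\frac6{D(1)}-\frac1{D(3)}\Big)>0,
\]
because $D(1)/D(3)\le(3+\sqrt5)/2$. Thus $c_{(-1,2)}<0$ and Route 5 occurs. The number of chains goes $1\to2\to1$ and then rises to $3$ by two further pitchforks. At period one, the same pair has only saddle-nodes.

\begin{table}[h]
\centering
\begin{tabular}{ccll}
\toprule
$(m,n)$ & $q$ & Vertices & $j_0,\dots,j_s$\\
\midrule
$(1,2)$ & even & $(q,0),\ (0,q/2)$ & $1,1$\\
$(1,2)$ & odd & $(q,0),\ (1,(q-1)/2),\ (0,q)$ & $1,1,2$\\
$(1,3)$ & 5 & $(5,0),\ (2,1),\ (-1,2),\ (0,5)$ & $1,1,1,3$\\
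$(2,3)$ & 5 & $(5,0),\ (1,1),\ (0,5)$ & $2,1,3$\\
$(4,5)$ & 3 & $(3,0),\ (1,1),\ (0,3)$ & $4,3,5$\\
$(5,6)$ & 7 & $(7,0),\ (3,1),\ (-1,2),\ (0,7)$ & $5,3,1,6$\\
\bottomrule
\end{tabular}
\caption{Numbers of chains outside the bifurcation bands, from Theorem~\ref{main}.}\label{tab2}
\end{table}

If $d>1$, a winding number $p_0/q_0$ in the variable $x$ becomes $p/q=dp_0/q_0$ in $\theta$. Uniqueness in (\ref{LS}), applied with period $q_0$, shows that $\xi$ has period $q$ for small amplitudes. The counts above are then multiplied by $d/\gcd(d,q_0)$.

\section{Conclusions}

For period one and zero phase shift, the route from one mode to the other is decided by the single integer $(m_2-m_1)/\gcd(m_1,m_2)$. There are exactly four routes. For $K_1<4$ the islands are destroyed by supercritical period doublings, in the order given by Theorem~\ref{death}.

For higher periods, the two modes act through the combinations at the vertices of the resonance polygon. At a regular resonance, each edge produces a two-harmonic transition (forwards or backwards), an exchange of stability, or no bifurcation. This gives the complete sequence for all modes at odd prime periods, and at all odd periods for the fifteen pairs of \cite{source}.

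Theorem~\ref{main} concerns small amplitudes, with bounds that depend on the resonance. It does not cover the even periods at which (R2) fails, such as $q=2$ with $m$ and $n$ odd. We know no example in which (R1) fails, but we have not proved it for every composite $q$. For odd $q$, only the mixed vertices with even $j$ are in question, and each can be checked with the finite sum (\ref{tree}).

\begin{thebibliography}{99}
\bibitem{leal} B. B. Leal, I. L. Caldas, M. C. de Sousa, R. L. Viana and A. M. Ozorio de Almeida, ``Isochronous island bifurcations driven by resonant magnetic perturbations in tokamaks,'' Phys. Rev. E 109, 014230 (2024).
\bibitem{source} M. Mugnaine, B. B. Leal, A. M. Ozorio de Almeida, R. L. Viana and I. L. Caldas, ``Isochronous bifurcations in a two-parameter twist map,'' arXiv:2312.12552 (2023).
\bibitem{later} M. Mugnaine et al., ``Isochronous islands in the two-harmonic standard map'' (2025); ``Dependence of isochronous bifurcations on the driving-mode phase shift in two-harmonic standard maps'' (2025). Titles quoted from memory.
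\bibitem{howard} J. E. Howard, M. A. Lieberman and A. J. Lichtenberg, ``Bifurcations of the two-frequency Fermi mapping,'' Memorandum UCB/ERL M81/56, Berkeley (1981).
\bibitem{tone} H. G. Brachtendorf and S. Eder, ``Counting zeros of two tone signals as function of phase and amplitude,'' report, Fachhochschule Ober\"osterreich (2020).
\bibitem{ketoja} J. A. Ketoja and R. S. MacKay, ``Fractal boundary for the existence of invariant circles for area-preserving maps: observations and renormalisation explanation,'' Physica D 35, 318 (1989).
\bibitem{levi} M. Levi and J. Zhou, ``Arnold tongues in area-preserving maps,'' arXiv:2206.10040 (2022).
\bibitem{olvera} A. Olvera, ``Estimation of the amplitude of resonance in the general standard map,'' Experiment. Math. 10, 401 (2001).
\bibitem{minkowski} H. Minkowski, ``\"Uber die Ann\"aherung an eine reelle Gr\"osse durch rationale Zahlen,'' Math. Ann. 54, 91 (1901).
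\bibitem{mackay} R. S. MacKay and J. D. Meiss, ``Linear stability of periodic orbits in Lagrangian systems,'' Phys. Lett. A 98, 92 (1983).
\bibitem{trees} G. Gallavotti, ``Twistless KAM tori,'' Commun. Math. Phys. 164, 145 (1994); L. H. Eliasson, ``Absolutely convergent series expansions for quasi periodic motions,'' Math. Phys. Electron. J. 2 (1996).
\bibitem{orsay} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay (1984--1985).
\end{thebibliography}

\end{document}
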